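# Cutoff-free photon yield of an anisotropic QGP and the isotropization time ($\tau_{\rm iso}$)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat analytically the Compton and annihilation photons from which the isotropization time of the quark gluon plasma (QGP) has been estimated. We prove that soft quark exchange obeys a sum rule at arbitrary momentum anisotropy and depends on the medium only through the asymptotic quark mass. This gives a cutoff-free leading-order $2\to2$ rate and the exact error of the isotropic screening used in QCD kinetic theory. For spheroidal distributions we obtain the high-energy slope of the rate at every angle. With classical statistics we also obtain the transverse rate, including the constant under the logarithm. In the free-streaming model the resulting yield can be inverted for $\tau_{\rm iso}$ in closed form at fixed initial conditions. At fixed multiplicity the inversion is not unique.

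## 1. Introduction

How quickly the matter formed in a heavy ion collision becomes isotropic is still an open question. Photons leave the fireball without rescattering and therefore record its earliest stage. Bhattacharya [1], following work with Roy [2], combined the photon rate of an anisotropic plasma [3] with the evolution model of Ref. [4]. A comparison with PHENIX data gave $0.5\le\tau_{\rm iso}\le1.5$ fm/c.

The rate behind this estimate has so far been evaluated numerically or approximately.

- Refs. [3,5] join numerical hard and soft parts at an arbitrary cutoff. Ref. [6] works to first order in the anisotropy.
- QCD kinetic theory, which gives the most complete pre-equilibrium spectra [7], screens quark exchange isotropically. It uses either a mass tuned on isotropic distributions [8] or the isotropic hard-loop propagator [9].
- The forward-scattering approximation [10], still in use [11], takes the rate proportional to the quark distribution.

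In equilibrium the rate is known analytically at high energy [12], and its soft part follows from a light-cone sum rule [13]. Shen et al. [6] suggested that such methods might extend to anisotropic plasmas. To our knowledge this extension has not been carried out. We prove it here and use it to compute the yield. The main results are Eqs. (8), (9), (11), (12), (13) and (19).

We work at leading order in $g$ at fixed anisotropy, and treat the two processes that Ref. [1] includes in the anisotropic stage. Collinear emission [14] is not calculated, and we make no new fit to data.

Section 2 derives the rates and describes the space-time evolution. Section 3 gives the yield and its relation to $\tau_{\rm iso}$. We conclude in Section 4.

## 2. Formalism

### 2.1 Photon rate: anisotropic QGP

The partons are massless, with smooth, rapidly decreasing distributions $f_g$ and $f_q=f_{\bar q}$ that are the same for all flavours. Their hard scale is $\Lambda\equiv p_{\rm hard}$. The photon has momentum $K=k(1,\mathbf n)$, and $R=k\,dN/d^4x\,d^3k$. Define

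$$
\kappa=\frac{3\alpha}{8\pi^3}\sum_f e_f^2,\qquad
m^2=2g^2C_F\int\frac{d^3p}{(2\pi)^3p}\,(f_q+f_g). \tag{1}
$$

Here $m$ is the asymptotic quark mass. We write $\langle\cdots\rangle$ for the normalized average with the weight in Eq. (1), and set $\mathbf v=\mathbf p/p$ and $c=\mathbf v\cdot\mathbf n=\cos\theta$. The angular distribution of this weight is assumed smooth and positive, but is otherwise arbitrary. Terms that vanish as $m/\Lambda\to0$ are dropped throughout.

**Hard exchange.** The summed squared amplitudes are $24e^2g^2C_F\sum_fe_f^2$ times $u/t+t/u$ for annihilation. For Compton scattering the same constant multiplies $-s/t-t/s$, once for quarks and once for antiquarks.

Let $P$ be the outgoing parton momentum and $s=2K\cdot P$. The incoming momenta are

$$
P_1=(1-x)K+xP+L,\qquad P_2=xK+(1-x)P-L,
$$

where $L\cdot K=L\cdot P=0$ and $L^2=-x(1-x)s$. Then $t=-xs$. The two-body phase space is $dx\,d\phi/16\pi^2$, with $\phi$ the azimuth of $L$ about $\mathbf n$.

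We fold the $u$ channel onto the $t$ channel. The region $-t>\mu^2$, with $m\ll\mu\ll\Lambda$, then contributes

$$
R_{\rm hard}(\mu)=2g^2C_F\kappa\int\frac{d^3p}{(2\pi)^3p}\int_{\mu^2/s}^1\frac{dx}{x}\,\overline{H}(x), \tag{2}
$$

$$
H=f_q(\mathbf p_1)\Big\{(1-x)f_q(\mathbf p_2)[1+f_g(\mathbf p)]+(1+x^2)f_g(\mathbf p_2)[1-f_q(\mathbf p)]\Big\}.
$$

The bar denotes the average over $\phi$. At $x=0$ the products $f_qf_g$ in the braces cancel:

$$
H(0)=f_q(\mathbf k)\,[f_q(\mathbf p)+f_g(\mathbf p)]. \tag{3}
$$

Soft scattering therefore carries the same weight as the self-energy. This is the KMS-like property found in Refs. [6,15].

**Soft exchange.** For soft $Q=P_1-K$, the mass-shell condition gives $Q=(\omega,\omega\mathbf n+\mathbf q_\perp)$ and $t=-q_\perp^2$. By Eq. (3), the integrand of Eq. (2) becomes

$$
\kappa m^2f_q(\mathbf k)\,\frac{d^2q_\perp}{\pi}\int d\omega\,\Big\langle\delta(v\cdot Q)\,\frac{1-c}{q_\perp^2}\Big\rangle ,
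\qquad v\cdot Q=\omega(1-c)-\mathbf v\cdot\mathbf q_\perp .
$$

Let $\Pi_v=(1-\boldsymbol\sigma\cdot\mathbf v)/2$. On $v\cdot Q=0$, the factor $(1-c)/q_\perp^2$ equals ${\rm tr}[\Pi_nG\Pi_vG^\dagger]$ summed over the two chiralities, with the bare propagator $G=(\omega-\boldsymbol\sigma\cdot\mathbf q)^{-1}$. The second chirality follows from $\boldsymbol\sigma\to-\boldsymbol\sigma$.

At leading order, screening is included by replacing $G$ with the retarded hard-loop propagator [3,15,16]. In our variables this is $G=D^{-1}$, with

$$
D(\omega)=2\omega\Pi_n-\boldsymbol\sigma\cdot\mathbf q_\perp-\Sigma(\omega),\qquad
\Sigma(\omega)=m^2\Big\langle\frac{\Pi_v}{v\cdot Q}\Big\rangle . \tag{4}
$$

For a matrix, write ${\rm Im}\,D=(D-D^\dagger)/2i$. At $\omega+i0$ we have ${\rm Im}\,D=\pi m^2\langle\Pi_v\delta(v\cdot Q)\rangle$, and in general ${\rm Im}\,G=-G({\rm Im}\,D)G^\dagger$. Hence

$$
R_{\rm soft}=\kappa f_q(\mathbf k)\int_{q_\perp<\mu}\frac{d^2q_\perp}{\pi}\sum_{\rm chir.}\int\frac{d\omega}{\pi}\,[-{\rm Im}\,\Gamma(\omega+i0)],
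\qquad \Gamma={\rm tr}\,\Pi_nG. \tag{5}
$$

**Sum rule.** *For every such angular distribution, every $\mathbf n$, every $\mathbf q_\perp\neq0$ and each chirality,*

$$
\int_{-\infty}^\infty\frac{d\omega}{\pi}\,[-{\rm Im}\,\Gamma(\omega+i0)]=\frac12\,\frac{m^2}{q_\perp^2+m^2}. \tag{6}
$$

*Proof.* Write $v\cdot Q=(1-c)(\omega-\lambda_v)$, with $\lambda_v=\mathbf v\cdot\mathbf q_\perp/(1-c)$. Then

$$
\Sigma(\omega)=m^2\int d\lambda\,\frac{M(\lambda)}{\omega-\lambda},\qquad
M(\lambda)=\langle\Pi_v\,\delta(v\cdot Q)\rangle_{\omega=\lambda}. \tag{7}
$$

For real $\lambda$ the vector $Q$ is spacelike, so $v\cdot Q=0$ is a nondegenerate circle on the sphere of directions. Thus $M$ is smooth and bounded by a constant times $(\lambda^2+q_\perp^2)^{-1/2}$. It is positive definite, because projectors $\Pi_v$ with different $\mathbf v$ have different kernels. It follows that $\Sigma$ is analytic for ${\rm Im}\,\omega>0$ and continuous up to the real axis.

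In the upper half plane,

$$
{\rm Im}\,D={\rm Im}\,\omega\left[2\Pi_n+m^2\int d\lambda\,\frac{M(\lambda)}{|\omega-\lambda|^2}\right]
$$

is positive definite. So is its boundary value $\pi m^2M$. A matrix with positive definite imaginary part is invertible. Therefore $\Gamma$ is analytic in the upper half plane, is continuous up to the real axis, and has ${\rm Im}\,\Gamma<0$.

Now let $\omega=iy$ with $y\to\infty$, in a basis where $\Pi_n={\rm diag}(1,0)$. The bound on $M$ gives $\Sigma=O(y^{-1}\ln y)$. Hence $D_{11}=2\omega+o(1)$ and $D_{12}D_{21}\to q_\perp^2$. Since $(\Pi_v)_{22}=(1-c)/2$, dominated convergence gives

$$
\omega D_{22}=-\frac{m^2}{2}\Big\langle\frac{\omega}{\omega-\lambda_v}\Big\rangle\;\longrightarrow\;-\frac{m^2}{2}.
$$

The angular distribution has dropped out of this limit. We obtain $\det D\to-(q_\perp^2+m^2)$, and so $\omega\Gamma=\omega D_{22}/\det D$ tends to the right side of Eq. (6).

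We finish with Nevanlinna's theorem [17]. If $\Gamma$ is analytic in the upper half plane, ${\rm Im}\,\Gamma\le0$, and $iy\,\Gamma(iy)$ has a finite limit, then $\Gamma=\int d\rho(\lambda)/(\omega-\lambda)$ for a positive measure whose total mass is that limit. Continuity at the real axis gives $d\rho=-{\rm Im}\,\Gamma\,d\lambda/\pi$, which proves Eq. (6). ∎

Inserting Eq. (6) into Eq. (5) gives

$$
R_{\rm soft}=\kappa m^2f_q(\mathbf k)\,\ln(1+\mu^2/m^2). \tag{8}
$$

We add Eq. (2) and subtract $H(0)$ under the $x$ integral. The cutoff cancels, leaving

$$
\boxed{\,R=\kappa m^2f_q(\mathbf k)\Big\langle\ln\frac{2K\cdot P}{m^2}\Big\rangle
+2g^2C_F\kappa\int\frac{d^3p}{(2\pi)^3p}\int_0^1\frac{dx}{x}\big[\overline H(x)-H(0)\big]\,} \tag{9}
$$

The last integral converges because $H(x)-H(0)=O(\sqrt x)$.

Equivalently, $R=R_{\rm hard}(\mu=m)$. At any anisotropy, the leading-order $2\to2$ rate is the vacuum rate with the invariant cut $-t>m^2$. Equation (9) holds with full quantum statistics and for all hard photon energies.

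### 2.2 Photon rate: isotropic case and isotropic screening

For an isotropic Boltzmann gas, $H=(2-x+x^2)e^{-(k+p)/T}$. Equation (9) then gives

$$
R=\kappa m^2e^{-k/T}\left[\ln\frac{4kT}{m^2}-\gamma-\frac14\right],
$$

with $\gamma$ Euler's constant. This is the Boltzmann result of Ref. [12] with the cutoff set to $m^2$.

Other prescriptions are formulated in terms of the three-momentum $q$. On $v\cdot Q=0$ we have $q^2=q_\perp^2[1+\cot^2(\theta/2)\cos^2\varphi]$, where $\varphi$ is the azimuth of $\mathbf q_\perp$ relative to $\mathbf v$. The azimuthal average of $\ln(q^2/q_\perp^2)$ is

$$
\ell(\theta)=2\ln\frac{1+\sin(\theta/2)}{2\sin(\theta/2)} .
$$

Ref. [3] integrates numerically over a ball $q<p^*$. For $p^*\gg m$, bare propagators suffice between this ball and our cylinder $q_\perp<\mu$. That soft contribution is therefore

$$
R_{\rm soft}(q<p^*)=\kappa m^2f_q(\mathbf k)\big[\ln(p^{*2}/m^2)-\langle\ell\rangle\big]. \tag{10}
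$$

Kinetic theory [7,8] instead multiplies $1/t$ by $q^2/(q^2+m_s^2)$, with $m_s^2=\tfrac14m^2\exp(2)$. The soft integral then equals $\ln(\mu^2/m_s^2)+\langle\ell\rangle$, so

$$
R_{\rm screened}-R=\kappa m^2f_q(\mathbf k)\,\big[\langle\ell\rangle-2+2\ln2\big]. \tag{11}
$$

For isotropic distributions $\langle\ell\rangle=2-2\ln2$. The error vanishes, and we recover the tuning of Ref. [8].

For extremely oblate distributions the partons lie in the transverse plane. The bracket in Eq. (11) then has two simple limits.

- For photons along the beam, $\theta=\pi/2$, and it equals $2\ln(1+\sqrt2)-2\simeq-0.24$.
- For transverse photons, $\theta$ is uniformly distributed, and it equals $8\mathcal G/\pi-2\simeq0.33$. Here $\mathcal G$ is Catalan's constant, and we used $\int_0^{\pi/2}\ln(1+\sin z)\,dz=2\mathcal G-\frac\pi2\ln2$.

This error is of leading order in $g$ and depends on direction. By Eq. (8), the replacement $1/t\to1/(t-m^2)$ removes it at every anisotropy.

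### 2.3 Photon rate: high energies

We now take the spheroidal distributions of Ref. [18]. They are thermal functions of $\|\mathbf p\|/\Lambda$, where $\|\mathbf p\|=\sqrt{p^2+\xi p_z^2}$ and $\xi\ge0$. We use the positive form $R=R_{\rm hard}(m)$ and put $N(w)=\sqrt{1+\xi w^2}$.

**Slope at any angle.** *For $w=|n_z|$, with classical or quantum statistics,*

$$
-\lim_{k\to\infty}\frac{\Lambda}{k}\ln R=I(w)=
\begin{cases}\sqrt{1+\xi w^2}, & \xi w\le1,\\[2pt]
(1+w)\sqrt{\xi/(1+\xi)}, & \xi w>1.\end{cases} \tag{12}
$$

*Proof.* Take $n_z\ge0$ and $w_*=\min(w,1/\xi)$. Define $\beta\cdot P=(p+\xi w_*p_z)/N(w_*)$. The Cauchy–Schwarz inequality gives $\|\mathbf p\|\ge\beta\cdot P$, with equality at $v_z=w_*$. By momentum conservation,

$$
\|\mathbf p_1\|+\|\mathbf p_2\|\ge\beta\cdot K+\beta\cdot P=kI(w)+\beta\cdot P .
$$

Since $\xi w_*\le1$, we have $\beta\cdot P\ge0$. The factor $1/x\le s/m^2$ and the quantum factors contribute only integrable powers. This bounds $R$ from above with the stated exponent. If $\xi w_*=1$, we first lower $w_*$ by an arbitrarily small amount so that the $\mathbf p$ integral converges.

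For $\xi w\le1$ the bound is approached by collinear incoming partons with $p/k\to0$. For $\xi w>1$, choose $\mathbf p=-\hat{\mathbf z}\,k(\xi w-1)/(\xi+1)$. Then $\beta\cdot P=0$, and the timelike vector $K+P$ has longitudinal velocity $1/\xi$. It can therefore be split into two null vectors with $v_z=1/\xi$, which attains the bound. In either case a small neighbourhood of the configuration, scaled with $k$, gives the matching lower bound on $R$. ∎

The forward-scattering approximation gives the exponent $N(w)$ at all angles. It thus fails exponentially for $\xi w>1$, where two nearly transverse partons produce a forward photon and a hard backward recoil.

The numerical results of Ref. [3] provide a check. Between $k/\Lambda=5$ and $10$, the tabulated ratio of transverse to forward rates grows from $4.7$ to $34$ for $\xi=1$. For $\xi=10$ it grows from $2\cdot10^2$ to $3\cdot10^4$. The corresponding slopes are:

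| | Ref. [3] | $I(1)-I(0)$ | forward scattering |
|---|---|---|---|
| $\xi=1$ | 0.40 | 0.41 | 0.41 |
| $\xi=10$ | 1.0 | 0.91 | 2.32 |

**Transverse rate.** From here on we use classical statistics: $f_q=f_g=e^{-\|\mathbf p\|/\Lambda}$, without final-state factors. Define

$$
a=\sqrt{1+\xi},\qquad b=\sqrt{1+2\xi},\qquad A=\frac{\arctan\sqrt\xi}{\sqrt\xi},\qquad m_0^2=\frac{2g^2C_F\Lambda^2}{\pi^2},
$$

so that $m^2=Am_0^2$. *For $n_z=0$ and $k/\Lambda\to\infty$, the rate is $R=\kappa m_0^2e^{-k/\Lambda}[\mathcal L+o(1)]$, where*

$$
\boxed{\,\mathcal L=\frac1b\left[\ln\frac k\Lambda+\gamma-\frac14+2\ln\frac{4b^2}{(a+1)(2a-1+b)}\right]
+A\left[\ln\frac{4\Lambda^2}{m^2}-2\gamma\right]-C\,} \tag{13}
$$

$$
C=\int_0^1\frac{dw}{N^2}\,\ln\frac{2N-1+\sqrt{4N(N-1)+w^2}}{1+w},\qquad N=N(w).
$$

*Derivation.* Set $\Lambda=1$ and $\Delta(\mathbf p)=\|\mathbf p\|-p\ge0$. Energy conservation turns Eq. (2) into

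$$
\frac{R}{\kappa m_0^2e^{-k}}=\int\frac{d^3p}{4\pi p}\,e^{-p}\int_{m^2/s}^1\frac{dx}{x}\Big(1-\frac x2+\frac{x^2}2\Big)\,\overline{e^{-\Delta(\mathbf p_1)-\Delta(\mathbf p_2)}} . \tag{14}
$$

The integrand is bounded by its isotropic value, so large $p$ is uniformly suppressed. Introduce $p^-=p-\mathbf p\cdot\mathbf n$ and $p^+=(p+\mathbf p\cdot\mathbf n)/2$. Then $s=2kp^-$, $p_\perp^2=2p^+p^-$ and $d^3p/p=dp^+dp^-d\varphi$. We split the $x$ integral at $x_0=k^{-1/2}$.

*(i) The region $x>x_0$.* Both incoming partons are energetic, and

$$
\Delta(\mathbf p_1)+\Delta(\mathbf p_2)=\frac{\xi L_z^2}{2x(1-x)k}=\xi p^-\sin^2\phi ,
$$

up to terms of order $[x(1-x)k]^{-1/2}$. These terms integrate to $O(k^{-1/4})$. The $\mathbf p$ integral gives $(1+2\xi\sin^2\phi)^{-1}$, whose average over $\phi$ is $1/b$. Hence

$$
\mathcal L_{\rm (i)}=\frac1b\Big[\ln\frac1{x_0}-\frac14\Big].
$$

*(ii) The region $x<x_0$.* Up to corrections of order $x$ and $1/k$, we have $\Delta(\mathbf p_1)=0$ and $p^-=p_2^-$. To the same accuracy the measure is $(d^3p_2/4\pi p_2)(d^2q_\perp/\pi q_\perp^2)$, with $\mathbf q_\perp=\mathbf p_\perp-\mathbf p_{2\perp}$. The boundary becomes $p_2^+=x_0k\,[1+O(k^{-1/4})]$. All these errors vanish as $k\to\infty$, even when multiplied by $\ln k$.

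The remaining exponential is $e^{-\|\mathbf p_2\|}e^{p_2-p}$, with $p-p_2=(q_\perp^2+2\mathbf q_\perp\cdot\mathbf p_{2\perp})/2p_2^-$. The angular average produces a Bessel function $I_0$, and integrating its series term by term gives

$$
\int_{q_\perp>m}\frac{d^2q_\perp}{\pi q_\perp^2}\,e^{p_2-p}=\ln\frac{2p_2^-}{m^2}-\gamma+\sum_{j\ge1}\frac{(p_2^+)^j}{j\,j!}. \tag{15}
$$

At large $p_2^+$ the remaining integrand behaves as $dp_2^+/(b\,p_2^+)$. The sharp boundary may therefore be replaced by a factor $e^{-\epsilon p_2^+}$, with $\epsilon=e^{-\gamma}/(x_0k)$.

Let $\mathbf v$ now be the direction of $\mathbf p_2$, with $h=(1+\mathbf v\cdot\mathbf n)/2$ and $N=N(v_z)$. The radial integral of Eq. (15) can be summed. For $\epsilon\to0$ it gives

$$
\mathcal L_{\rm (ii)}=\int\frac{d\Omega}{4\pi N^2}\left[\ln\frac{4(1-h)}{m^2(N-h)}-2\gamma+\frac{N}{N-h+\epsilon}\right].
$$

Put $v_z=w$ and $\mathbf v\cdot\mathbf n=\sqrt{1-w^2}\cos\psi$. Averaging over $\psi$ gives $\mathcal L_{\rm (ii)}=A[\ln(4/m^2)-2\gamma]-C+J$, where

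$$
J=\int_0^1\frac{dw}{N\sqrt{(N-\frac12+\epsilon)^2-\frac14(1-w^2)}} .
$$

Choose $\sqrt\epsilon\ll w_0\ll1$. For $w<w_0$ the radicand is $\epsilon+b^2w^2/4$, and this range contributes $b^{-1}\ln(b^2w_0^2/\epsilon)$. For $w>w_0$, set $\epsilon=0$ and substitute

$$
z^2=\frac{(4\xi+1)N+1}{b^2(N+1)} .
$$

The integrand becomes $2\,dz/[b(z^2-1)]$. The limits are $z^2-1=\xi^2w_0^2/2b^2$ and $z=(2a-1)/b$. Using $(2a-1)^2-b^2=2(a-1)^2$, the two ranges add to

$$
J=\frac1b\ln\frac{16\,b^4}{(a+1)^2(2a-1+b)^2\,\epsilon}.
$$

The split point $x_0$ cancels in $\mathcal L_{\rm (i)}+\mathcal L_{\rm (ii)}$, and Eq. (13) follows. ∎

At $\xi=0$, Eq. (13) reduces to the isotropic formula of Section 2.2. For $\xi>0$ the single equilibrium logarithm splits in two. The screening logarithm has coefficient $A$, while $\ln k$ has coefficient $1/b$. A rate of the form $m^2f_q\ln(k\Lambda/m^2)$ therefore overestimates the coefficient of $\ln k$ by the factor $Ab$, which tends to $\pi/\sqrt2\simeq2.2$ at large $\xi$.

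### 2.4 Space-time evolution

For boost-invariant expansion without transverse flow,

$$
Y(k_T)\equiv\frac{dN}{d^2k_Tdy}=\pi R_T^2\int\tau\,d\tau\int d\eta\;R,
$$

where $R_T$ is the transverse radius. At $y=0$ the local photon energy is $k=k_T\cosh\eta$.

The isotropic bound on Eq. (14) confines $\eta$ to a range of order $(\Lambda/k_T)^{1/2}$. In region (i),

$$
\frac{p_{1z}^2}{p_1}+\frac{p_{2z}^2}{p_2}\simeq\frac{k_z^2}{k}+\frac{L_z^2}{x(1-x)k}.
$$

In region (ii), $\Delta(\mathbf p_1)=\xi k_z^2/2k+O(\sqrt x)+O(k^{-1/2})$. In both regions the $\eta$ dependence thus factorizes as $\exp(-a^2k_T\eta^2/2\Lambda)$. Hence

$$
\int d\eta\,R=\kappa m_0^2\sqrt{\frac{2\pi\Lambda}{k_T}}\;\frac{e^{-k_T/\Lambda}}{a}\,[\mathcal L(k_T,\xi)+o(1)], \tag{16}
$$

uniformly for bounded $\xi$. This formula can be used with any history $\xi(\tau)$, $\Lambda(\tau)$.

We adopt the free-streaming model ($\delta=2$) of Refs. [1,4], in the limit of a sharp transition. For $\tau_i<\tau<\tau_{\rm iso}$ it has $\Lambda=T_i$ and $a=\tau/\tau_i$. Ideal Bjorken flow follows, starting from the same energy density. With $r=\tau_{\rm iso}/\tau_i$,

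$$
T_{\rm iso}=T_i\,\mathcal E^{1/4},\qquad
\mathcal E(r)=\frac12\left[\frac1{r^2}+\frac{\arctan\sqrt{r^2-1}}{\sqrt{r^2-1}}\right].
$$

## 3. Results

For $r>1$ we have $T_{\rm iso}<T_i$, so the hydrodynamic stage is exponentially subleading at large $k_T$. Integrating Eq. (16) over the anisotropic stage gives

$$
Y=\mathcal N\sqrt{\frac{T_i}{k_T}}\;e^{-k_T/T_i}\left[\Phi(r)\ln\frac{k_T}{T_i}+\Psi(r)+o(1)\right]. \tag{17}
$$

Here $\mathcal N=\sqrt{2\pi}\,\pi R_T^2\tau_i^2\,\kappa m_0^2$, and $\Psi$ is the integral over $1<a<r$ of the $k$-independent part of Eq. (13). The leading coefficient is elementary:

$$
\Phi(r)=\int_1^r\frac{da}{\sqrt{2a^2-1}}=\frac1{\sqrt2}\ln\frac{\sqrt2\,r+\sqrt{2r^2-1}}{1+\sqrt2}. \tag{18}
$$

**Fixed initial conditions.** Let $Y_0$ be the yield for immediate isotropization. Since $T\propto\tau^{-1/3}$, its time integral is dominated by an interval $3\tau_iT_i/k_T$ after $\tau_i$. To leading order, $Y_0$ is therefore Eq. (17) with the bracket replaced by $(3T_i/k_T)\ln(k_T/T_i)$. Taking the ratio and inverting Eq. (18), we find

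$$
\boxed{\;\Phi=\lim_{k_T\to\infty}\frac{3T_i}{k_T}\frac{Y}{Y_0},\qquad
\tau_{\rm iso}=\tau_i\left[\cosh(\sqrt2\,\Phi)+\frac{\sinh(\sqrt2\,\Phi)}{\sqrt2}\right]\;} \tag{19}
$$

The coupling, the screening mass and the transverse area have all cancelled. The enhancement seen numerically in Refs. [1,2] is thus asymptotically linear in $k_T$ and only logarithmic in $\tau_{\rm iso}$. Within the model it determines $\tau_{\rm iso}$ uniquely.

**Fixed multiplicity.** The final entropy is $S\propto\tau_{\rm iso}T_{\rm iso}^3=\tau_iT_i^3\,r\,\mathcal E^{3/4}$. Varying $\tau_{\rm iso}$ at fixed initial conditions therefore also changes the hadron multiplicity.

Suppose instead that we hold $S$, $R_T$ and the inverse slope $T_i$ fixed. Then $\tau_i\propto1/(r\mathcal E^{3/4})$, and $\tau_{\rm iso}\propto\mathcal E^{-3/4}$ still increases with $r$. The leading coefficient $\mathcal N\Phi$ is now proportional to

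$$
F(r)=\frac{\Phi(r)}{r^2\,\mathcal E(r)^{3/2}} . \tag{20}
$$

This function vanishes at $r=1$, is positive for $r>1$, and falls as $r^{-1/2}\ln r$ at large $r$. It therefore has a maximum, and every smaller positive value is attained at two or more isotropization times.

The window of Ref. [1], with $\tau_i=0.1$ fm/c, corresponds to $5\le r\le15$. The closed forms above give the following values, where $S_0$ is the entropy for $r=1$ with the same initial conditions.

| $r$ | $\Phi$ | $S/S_0$ | $F$ |
|---|---|---|---|
| 5 | 1.25 | 1.26 | 0.78 |
| 10 | 1.74 | 1.49 | 0.78 |
| 15 | 2.03 | 1.64 | 0.75 |

At fixed initial conditions, the leading coefficient rises by about 60% between $r=5$ and $r=15$. At fixed multiplicity and slope it differs by only 4% between these values, although $\tau_{\rm iso}$ changes by a factor 2.3. This is an analytic counterpart of the weak sensitivity at fixed multiplicity found numerically for dileptons [4] and in kinetic theory for photons [7].

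## 4. Conclusion

Soft quark exchange in an arbitrarily anisotropic, charge-symmetric plasma is fixed by the asymptotic mass alone. The leading-order $2\to2$ photon rate is therefore given by Eq. (9), with no separation scale and no resummed propagator left to integrate.

This result fixes the error of isotropic screening and shows how to remove it. It also shows that the forward-scattering approximation has the wrong logarithm at mid-rapidity and the wrong exponent for $\xi|n_z|>1$. In the free-streaming model it leads to an explicit formula for $\tau_{\rm iso}$.

Three limitations remain. First, higher orders in $g$ may be sizeable at realistic coupling. Second, Eqs. (13)–(20) use classical statistics, and the explicit rates and yields there are asymptotic in $k_T/T_i$; at measured momenta one should integrate Eq. (9). Third, Eq. (19) refers to the Compton and annihilation component alone. Collinear, prompt and hadronic photons must be added before a new numerical window for $\tau_{\rm iso}$ can be extracted from data.
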